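\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbb K}
\newcommand{\bs}{\mathbb S}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\hT}{\widehat T}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Canonical and stable barcodes for $A_\infty$-persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\De_n$-barcodes of a filtration depend on a choice of $A_\infty$-coalgebra structures, and their stability has been known only when all the lower operations vanish. We show that, over any field, every space of finite type has a structure which makes these barcodes functorial, homotopy invariant and stable for all $n$ at once. This needs no further hypothesis in homological degrees $p\le3$, and holds in every degree for connected spaces with $H_1\neq0$. The range is sharp: a functorial, or a stable, choice on all finite complexes exists if and only if $n\le2$ or $p\le3$. For simplicial filtrations, the obstruction disappears on collapsing the vertices. In degree two, every stable choice yields the same barcodes.
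\end{abstract}

\section*{Introduction}

$A_\infty$-persistence was introduced by Belch\'{\i} and Murillo \cite{BM} to follow, along a filtration, features such as higher linking which neither Betti numbers nor cup products detect. One chooses an $A_\infty$-coalgebra structure $\{\De_n\}_{n\ge1}$ on the homology of each term and tracks the subspaces $\ker\De_n\subset H_p$. Their main theorem \cite[Thm.~2.7]{BM} provides, for each $n$ and $p$, a basis and a barcode which count the classes that stay in these kernels.

However, the maps of the filtration need not preserve the kernels, so a class may wake up and fall asleep repeatedly \cite[Thm.~3.1]{BM}. Even $\dim\ker\De_n$ depends on the chosen structure \cite[\S3]{Be}. Belch\'{\i} \cite[\S4]{Be} considered the problem of choosing the structures so that the kernels are preserved, and solved it over $\mathbb Q$ for certain filtrations by means of Quillen models. Belch\'{\i} and Stefanou \cite[\S4]{BS} proved functoriality and stability for the spaces on which $\De_m=0$ for all $m<n$. For $n\ge3$, a single non trivial cup product rules this out. Herscovich \cite{He} and Ginot and Leray \cite{GL} avoid the choices in a different way, by constructing distances between persistent $A_\infty$-structures rather than new barcodes.

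Here we determine exactly when a good choice exists. The main step, see Theorem \ref{normal}, uses a single non zero class of $H_1(X)$ to bring the whole structure to a normal form, in which each $\ker\De_n$ is a subspace $P_n(X)$ preserved by all continuous maps. The choice is made one space at a time, with no reference to a filtration. In degrees $p\le 3$ the condition on $H_1$ can be dropped. The theorem of \cite{BM} then holds with one basis for all $n$, with ordinary persistence modules in place of zigzags, and with homotopy invariant and stable barcodes, see Theorem \ref{main} and Corollary \ref{stability}. For a simplicial filtration, the same is true in every degree once the vertices of each complex are identified to a point.

For each $n\ge3$ and $p\ge4$ we exhibit a class which is awake, asleep and awake again whatever the structures, see Theorem \ref{asleep}. Hence $\De_n$-persistence in degree $p$ can be made functorial, or stable, on all finite complexes precisely when $n\le2$ or $p\le3$. Lastly, in degree two, where the Massey products of link complements live, stability forces the kernels to be those of the normal form, see Theorem \ref{unique}. We do not know whether this uniqueness extends to higher degrees.

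The subspaces $P_n(X)$ and their naturality are classical. They form the first column of the Eilenberg--Moore spectral sequence of the cobar construction, and are dual to matric Massey products \cite{GM}. In degree two they are a version of Dwyer's filtration \cite{Dw}. What is new is that they are the kernels of the individual operations of a single structure. The idea of adapting an $A_\infty$-structure to one given Massey product appears in \cite{BMM}.

Section 1 constructs the normal form, and Section 2 applies it to barcodes. Section 3 contains the counterexample and the resulting sharp range. Section 4 proves uniqueness in degree two, using facts on dimension subgroups which are gathered in an appendix.

\section{Normal $A_\infty$-coalgebra structures}

Coefficients lie in an arbitrary field $\bk$, and all spaces have finite dimensional homology in each degree. For a graded vector space $W$, put $\hT(W)=\prod_{m\ge1}W^{\otimes m}$ and $F^m=\prod_{j\ge m}W^{\otimes j}$. Morphisms and differentials of such algebras preserve this filtration. An $A_\infty$-coalgebra structure on $M$ amounts to a differential $d=\sum_m d_m$ on $\hT(s^{-1}M)$, where $d_m\colon s^{-1}M\to(s^{-1}M)^{\otimes m}$ is $\De_m$ up to sign and suspension \cite[Rem.~1.1]{BM}. We often identify a class with its desuspension.

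Let $X$ be pointed and path connected. Let $C(X)$ be the positive degree part of the normalized chains on the singular simplices whose vertices lie at the base point. With the reduced Alexander--Whitney diagonal $c\mapsto\sum c'\otimes c''$, it has a complete cobar construction, functorial for pointed maps:
$$
\hO X=(\hT(s^{-1}C(X)),d),\qquad ds^{-1}c=-s^{-1}\partial c+\sum(-1)^{|c'|}s^{-1}c'\,s^{-1}c''.
$$
Put $V=s^{-1}H_{>0}(X)$. A {\em transferred structure}, or simply a {\em structure}, on $X$ is a differential $d$ on $\hT(V)$ with $d_1=0$, for which there is a morphism
$$I\colon(\hT(V),d)\longrightarrow\hO X$$
whose linear part sends each class to a cycle representing it. Thus, as in \cite{Be,BS}, we allow all minimal models of the chains, and not only those read off from a contraction. The operation $\De_2$ is the reduced diagonal; the unreduced one is always injective.

The Homotopy Transfer Theorem (\cite{GLS,Ka}, see \cite[Thm.~1.2]{BM}) gives one structure, together with a morphism $Q_0$ from $\hO X$ to it whose linear part sends each cycle to its class. For any structure $(d,I)$, the linear part of $Q_0I$ is the identity. Hence $Q_0I$ is invertible, and $Q=(Q_0I)^{-1}Q_0$ satisfies $QI=\mathrm{id}$. By the K\"unneth formula and completeness, $I$ and $Q$ induce inverse isomorphisms in homology. A pointed map $f$ induces the morphism $\hat f=Q\circ\hO f\circ I$, with linear part $f_*$.

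A {\em change of generators} is a degree zero linear map $\sigma\colon V\to\hT(V)$ with $\sigma(v)\equiv v$ modulo $F^2$. It extends to an automorphism of $\hT(V)$, and $(\sigma^{-1}d\sigma,I\sigma)$ is again a structure.

\begin{definition}
For $n\ge1$, let $P_n(X)\subset H_{>0}(X)$ be the graded subspace of the classes represented by the linear part of some $y\in\hO X$ with $dy\in F^{n+1}$. Equivalently,
\begin{equation}\label{image}
P_n(X)_p=\operatorname{Im}\bigl(H_{p-1}(F^1/F^{n+1})\to H_{p-1}(F^1/F^2)=H_p(X)\bigr).
\end{equation}
A structure is {\em normal in degree $p$} if $\ker\De_n\cap H_p(X)=P_n(X)_p$ for all $n\ge1$. If $X$ is not path connected, structures and the $P_n(X)$ are defined as direct sums over the path components.
\end{definition}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] In any structure, $v\in P_n(X)$ if and only if $dv\in F^{n+1}+dF^2$. In particular $P_1(X)=H_{>0}(X)$, $P_2(X)=\ker\De_2$ and $\bigcap_{m\le n}\ker\De_m\subset P_n(X)$.
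\item[(ii)] $P_n(X)$ does not depend on base points, and $f_*P_n(X)\subset P_n(Y)$ for every continuous map $f\colon X\to Y$.
\item[(iii)] $P_{n-1}(X)=H_{>0}(X)$ if and only if some, and then every, structure has $\De_m=0$ for all $m<n$. In this case $\ker\De_n=P_n(X)$ for every structure.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $I$ and $Q$ shows that $v\in P_n(X)$ exactly when some $y\in v+F^2\subset\hT(V)$ has $dy\in F^{n+1}$. This is (i).

Part (ii) is clear for pointed maps. If $f_*$ is bijective, so is $\hat f$, and then $f_*P_n(X)=P_n(Y)$. To compare two base points, attach an interval to $X$ at the first one and base the result at the free end. Collapsing the interval, or sending it along a path to the second point, gives two pointed maps which induce the same isomorphism in homology.

If $d_m=0$ for all $m<r$, then $dF^2\subset F^{r+1}$, and so $P_r(X)=\ker\De_r$ by (i). Part (iii) follows by induction on $r$.
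\end{proof}

For a sphere, $d=0$ for degree reasons. By (ii) and (iii), the same holds for every structure on a finite wedge of spheres. We now come to the normal form.

\begin{theorem}\label{normal}
Every space $X$ has a structure which is normal in degrees $p\le3$, and which is normal in all degrees on each path component with $H_1\neq0$.
\end{theorem}

\begin{proof}
We may assume $X$ path connected. Start with any structure $(\hT(V),d)$. If $H_1(X)=0$, then $F^2$ lies in degrees at least $2$, so $d$ vanishes on $V_1$ and $V_2$. Thus $\ker\De_n$ and $P_n(X)$ both contain $H_p(X)$ for $p\le3$, and we are done.

Otherwise fix $0\neq t\in V_0$, and note that $dt=0$. We define a change of generators $\sigma$ by induction on the degree, starting with the identity on $V_0$. Suppose that $\sigma$ is defined on $V_{<q}$, and hence on all the elements of $\hT(V)$ of degree less than $q$. For $y$ of degree $q-1$, let $\pi_my\in V^{\otimes m}$ be the component of length $m$ of $\sigma^{-1}y$. On $F^m$, the map $\pi_m$ is the usual projection. The $m$th component of $\sigma^{-1}d\sigma$ on $U=V_q$ will be $\pi_md\sigma$. Writing $P_n$ for $P_n(X)_{q+1}\subset U$, we must therefore define $\sigma$ on $U$ so that
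\begin{equation}\label{goal}
\ker\pi_nd\sigma=P_n\qquad\text{for all } n\ge2.
\end{equation}

\smallskip
{\em Step 1: leading terms.} Put $U_\infty=\bigcap_nP_n$ and choose complements $P_{r-1}=U_r\oplus P_r$ for $r\ge2$. Only finitely many $U_r$ are non zero. Write $U_{\le n}=U_2\oplus\dots\oplus U_n$, so that $U=U_{\le n}\oplus P_n$. There is a linear map $\xi\colon U\to\hT(V)_q$ such that
$$
\xi(v)\equiv v \pmod{F^2},\qquad d\xi(U_r)\subset F^r,\qquad d\xi(U_\infty)=0.
$$
On a basis of $U_r$, $r$ finite, this is Lemma \ref{basic}(i). For $v\in U_\infty$, the solutions of $y\equiv v \pmod{F^2}$, $dy\in F^m$, taken modulo $F^m$, form an inverse system of non empty finite dimensional affine spaces. The images in this system stabilize, so its limit is non empty, and this provides $\xi(v)$.

Set $\lambda_r=\pi_rd\xi\colon U_r\to V^{\otimes r}$. We claim that
$$
\Lambda_n\colon U_{\le n}\longrightarrow V^{\otimes n},\qquad \Lambda_n(v_2+\dots+v_n)=\sum_{r=2}^nt^{n-r}\lambda_r(v_r),
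$$
is injective. Take a non zero element of the kernel, and let $r$ be the largest index with $v_r\ne0$. Cancelling $t^{n-r}$ gives $\sum_{j\le r}t^{r-j}\lambda_j(v_j)=0$. Hence
$$y=\sum_{j\le r}t^{r-j}\xi(v_j)$$
has linear part $v_r$ and satisfies $dy\in F^{r+1}$. Then $v_r\in U_r\cap P_r=0$, a contradiction.

\smallskip
{\em Step 2: corrections.} We construct maps $\sigma_n\colon U\to\hT(V)_q$, $n\ge2$, such that $\sigma_n=\xi$ on $P_{n-1}$ and $\pi_md\sigma_n$ is injective on $U_{\le m}$ for every $m\le n$. Take $\sigma_2=\xi$. For $n\ge3$, the claim gives a linear map $R\colon V^{\otimes n}\to U_{\le n-1}$ for which $R\Lambda_n$ is the projection with kernel $U_n$. For $v\in U_{\le n-1}$, write
$$
c(v)=v-R\pi_nd\sigma_{n-1}(v)=\sum_{r<n}c_r(v),\qquad c_r(v)\in U_r,
$$
and define
$$
\sigma_n(v)=\sigma_{n-1}(v)+\sum_{r<n}t^{n-r}\xi(c_r(v)).
$$
On $P_{n-1}$, put $\sigma_n=\sigma_{n-1}=\xi$. The differential of the added term lies in $F^n$, and its component of length $n$ is $\Lambda_nc(v)$. So $\pi_md\sigma_n=\pi_md\sigma_{n-1}$ for $m<n$, and
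$$
R\pi_nd\sigma_n(v+w)=v\qquad\text{for } v\in U_{\le n-1},\ w\in U_n.
$$
If $\pi_nd\sigma_n(v+w)=0$, we obtain first $v=0$, then $\Lambda_nw=0$, and so $w=0$. This completes the construction of $\sigma_n$.

\smallskip
{\em Step 3: the limit.} If $U_r=0$ for all finite $r>r_0$, then $\sigma_n-\sigma_{n-1}$ takes values in $F^{\max(2,\,n-r_0+1)}$. Hence the $\sigma_n$ converge to a map $\sigma$ with $\sigma(v)\equiv v$ modulo $F^2$. The corrections after the $n$th do not affect $\pi_nd$, so $\pi_nd\sigma=\pi_nd\sigma_n$. This map is injective on $U_{\le n}$, and on $P_n$ it equals $\pi_nd\xi=0$. This proves (\ref{goal}).
\end{proof}

\begin{remark}
For any $X$, taking $\sigma=\xi$ in each degree gives a structure with $\bigcap_{m\le n}\ker\De_m=P_n(X)$ for all $n$. By Lemma \ref{basic}(i), $P_n(X)$ is thus the largest value this intersection can take. In particular, a normal structure has the largest kernels among all the structures with $\ker\De_2\supset\ker\De_3\supset\cdots$.
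\end{remark}

\begin{example}
The usual structure on the torus is $\hT(x,y,v)$ with $dv=xy-yx$. It is not normal, since $\De_3=0$ while $v\notin P_3$. Replacing $v$ by $v+xv+x^2v+\cdots$ produces a normal one, with $d_nv=x^{n-2}(xy-yx)$.
\end{example}

\section{Canonical $\De_n$-persistence and stable $\De_n$-barcodes}

Let $\cK$ be a sequence of continuous maps $K_0\to\dots\to K_N$, with a structure on each term, and let $f^{i,j}\colon H_p(K_i)\to H_p(K_j)$ be the induced maps, $p\ge1$. We use the following notions from \cite{BM}.

\begin{definition}
A class $\al\in H_p(K_i)$ is {\em $\De_n$-awake at $K_k$} if $f^{i,k}\al\ne0$ and $\De_nf^{i,k}\al=0$. The {\em $\De_n$-persistent groups} are
$$
(\De_n)_p^{i,j}(\cK)=f^{i,j}\Bigl(\,\bigcap_{k=i}^j\ker(\De_n\circ f^{i,k})\Bigr).
$$
The {\em $\De_n$-barcode} in degree $p$ is the unique multiset of intervals of which exactly $\dim(\De_n)_p^{i,j}(\cK)$ contain $[i,j]$, for all $i\le j$ \cite[Cor.~2.9]{BM}.
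\end{definition}

By Lemma \ref{basic}(ii), every $\cK$ also determines persistence modules
\begin{equation}\label{module}
P_n(K_0)_p\longrightarrow P_n(K_1)_p\longrightarrow\dots\longrightarrow P_n(K_N)_p.
\end{equation}
They involve no choices and depend only on $\cK$ as a diagram in the homotopy category. For a simplicial complex $K$, let $K^\circ=K/K^{(0)}$ be the result of identifying all its vertices.

\begin{theorem}\label{main}
Give every space the structure of Theorem \ref{normal}. Assume that $p\le3$, or else that every path component of every $K_i$ has $H_1\ne0$. Then:
\begin{itemize}
\item[(i)] For every $n$, the maps $f^{i,j}$ preserve $\ker\De_n$, and the $\De_n$-barcode in degree $p$ is the barcode of (\ref{module}). A $\De_n$-awake class stays awake until it dies.
\item[(ii)] There is one basis $\mathcal B$ of $\bigoplus_iH_p(K_i)$ such that, for all $n\ge1$ and $i\le j$,
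$$
\dim(\De_n)_p^{i,j}(\cK)=\#\{\beta\in\mathcal B\cap H_p(K_i)\mid\beta\text{ is $\De_n$-awake at }K_i,\dots,K_j\}.
$$
\end{itemize}
Moreover, if $\cK$ is any sequence of finite simplicial complexes and simplicial maps, then (i) and (ii) hold in every degree for $K_0^\circ\to\dots\to K_N^\circ$. For $p\ge2$, this sequence has the same modules (\ref{module}) as $\cK$.
\end{theorem}

\begin{proof}
All the structures are normal in degree $p$. So Lemma \ref{basic}(ii) shows that the kernels are preserved and that $(\De_n)_p^{i,j}(\cK)=f^{i,j}P_n(K_i)_p$, which is (i).

In $H_p(K_i)$, consider the two chains of subspaces $\{P_n(K_i)_p\}_{n\ge1}$ and $\{\ker f^{i,j}\}_{j\ge i}$. Given two chains in a finite dimensional space, there is a basis which contains a basis of each of their members. Let $\mathcal B$ be the union over $i$ of such bases. A class of $H_p(K_i)$ is $\De_n$-awake at $K_i,\dots,K_j$ exactly when it lies in $P_n(K_i)_p$ and not in $\ker f^{i,j}$. The number of basis elements with this property is
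$$
\dim P_n(K_i)_p-\dim\bigl(P_n(K_i)_p\cap\ker f^{i,j}\bigr)=\dim f^{i,j}P_n(K_i)_p.
$$
This proves (ii).

For the last assertion, $K^\circ$ is connected, and it is either a point or has $H_1\neq0$. Its structure is therefore normal in all degrees, which is all we have used. Up to homotopy, $K^\circ$ is $K$ with a cone attached to its vertices, that is, the wedge of the components of $K$ and some circles. Each wedge summand is a retract, so $P_n$ is additive on wedges by Lemma \ref{basic}(ii). Hence the natural map $K\to K^\circ$ induces $P_n(K)_p\cong P_n(K^\circ)_p$ for $p\ge2$.
\end{proof}

A finite sequence becomes a diagram indexed by $\mathbb R$ by placing $K_i$ on $[s_i,s_{i+1})$, where $s_0<\dots<s_N<s_{N+1}=\infty$, and the empty space before $s_0$. The bar $[i,j]$ is then read as $[s_i,s_{j+1})$. Finiteness of the sequence is no longer needed.

\begin{definition}
Let $X_\bullet$ be any diagram of spaces indexed by $\mathbb R$. Its {\em canonical barcode} $B_{n,p}(X_\bullet)$ is the barcode of $s\mapsto P_n(X_s)_p$. It exists because a pointwise finite dimensional persistence module is a direct sum of interval modules \cite{CB}.
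\end{definition}

\begin{corollary}\label{stability}
If $X_\bullet$ and $Y_\bullet$ are $\varepsilon$-interleaved in the homotopy category, then, for all $n,p\ge1$, the bottleneck distance satisfies
$$d_B\bigl(B_{n,p}(X_\bullet),B_{n,p}(Y_\bullet)\bigr)\le\varepsilon.$$
In particular, the $\De_n$-barcodes of Theorem \ref{main} are stable.
\end{corollary}

\begin{proof}
The homotopy functor $P_n(-)_p$ preserves $\varepsilon$-interleavings. By the algebraic stability theorem \cite{BL,CCGGO}, $\varepsilon$-interleaved pointwise finite dimensional modules have barcodes at distance at most $\varepsilon$.
\end{proof}

This gives the bound $\|f-g\|_\infty$ for the sublevel sets of two functions. By the interleavings of \cite{CdSO}, it gives twice the Gromov--Hausdorff distance for the Rips complexes of two finite metric spaces. When $\De_m=0$ for all $m<n$, Lemma \ref{basic}(iii) shows that $B_{n,p}$ is the barcode studied in \cite{BS}.

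\section{Classes that fall asleep for every choice of structures}

Fix $n\ge3$ and $p\ge4$, and put $a=\lfloor p/2\rfloor$, $b=p-a$. Let $W=\bs^1\vee\bs^a$, and let $g\colon\bs^a\to W$ be the attaching map of the top cell of $\bs^1\times\bs^a$. Let $G\colon W\to W$ be the identity on $\bs^1$ and $g$ on $\bs^a$, and let $h\colon\bs^a\to W$ be the restriction of the iterate $G^{n-2}$. Define $K_0\to K_1\to K_2$ as follows:
\begin{itemize}
\item $K_0=\bs^a\times\bs^b=(\bs^a\vee\bs^b)\cup_we^p$.
\item $K_1=(W\vee\bs^b)\cup_{(h\vee\mathrm{id})w}e^p$, and $f\colon K_0\to K_1$ is the obvious extension of $h\vee\mathrm{id}$.
\item $K_2=K_1/(W\vee\bs^b)=\bs^p$, and the second map is the quotient.
\end{itemize}
Simplicial approximation and mapping cylinders turn this sequence into a filtration of finite simplicial complexes, if desired.

\begin{theorem}\label{asleep}
The maps $H_p(K_0)\to H_p(K_1)\to H_p(K_2)$ are isomorphisms of one dimensional spaces. For every choice of structures, the generator is $\De_n$-awake at $K_0$ and at $K_2$, but not at $K_1$.
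\end{theorem}

\begin{proof}
Each complex has a single $p$-cell and no cells of dimension $p\pm1$, which gives the first assertion. As $K_2$ is a sphere, the class is awake there.

\smallskip
{\em The space $K_0$.} A structure on $K_0$ has generators $x,y,v$ of degrees $a-1$, $b-1$, $p-1$. For degree reasons $dx=dy=0$. By the K\"unneth formula, $d_2v=\pm[x,y]$, the graded commutator. A word of length at least $3$ has degree at least $3(a-1)$, and this exceeds $p-2$ unless $(a,b)=(2,3)$. In that case $dv=\pm(xy-yx)+cx^3$ for some $c\in\bk$. The projection to $\bs^2$ induces a morphism to $(\hT(x),0)$ which fixes $x$ and sends $y$ to a multiple of $x^2$. It sends $dv$ to $cx^3$, so $c=0$. Thus
\begin{equation}\label{product}
dv=\pm[x,y]\qquad\text{in every structure on }K_0,
\end{equation}
and the class is awake at $K_0$.

\smallskip
{\em The map $h$.} As $W$ is a wedge of spheres, $H_*(\hO W)=\hT(t,x)$, where $t$ and $x$ are the images of generators of $H_*(\hO\bs^1)$ and $H_*(\hO\bs^a)$. The map $g$ is zero in reduced homology, and a word of degree $a-1$ contains $x$ exactly once. Hence
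$$
G_*t=t,\qquad G_*x\equiv c_1tx+c_2xt\pmod{F^3}.
$$
We claim that $(c_1,c_2)\neq(0,0)$. Let $\tilde x\in\hO\bs^a$ be a cycle representing the generator. If $c_1=c_2=0$, then $\hO g(\tilde x)=\zeta+d\theta$ in $\hO W$, with $\zeta\in F^3$. Since $\hO D^{a+1}$ is acyclic, $\tilde x=d\eta$ in it, and the linear part of $\eta$ is a relative fundamental cycle of $(D^{a+1},\bs^a)$. Let $\chi\colon D^{a+1}\to\bs^1\times\bs^a$ be the characteristic map of the top cell. Then $\hO\chi(\eta)-\theta$ has differential $\zeta$, and its linear part represents a generator of $H_{a+1}(\bs^1\times\bs^a)$. This generator would lie in $P_2=\ker\De_2$, contrary to the K\"unneth formula. The claim follows.

Let $L$ and $R$ denote left and right multiplication by $t$. Then
$$
h_*x\equiv z\pmod{F^n},\qquad z=(c_1L+c_2R)^{n-2}x.
$$
The element $z$ has length $n-1$. It is non zero, because the words $t^ixt^j$ span a free module of rank one over the domain $\bk[L,R]$.

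\smallskip
{\em The space $K_1$.} After changes of generators, we may choose structures $\hT(x,y,v)$ on $K_0$ and $\hT(t,x,y,u)$ on $K_1$ in which $t,x,y$ are cycles representing the classes of $H_*(\hO K_i)$ that come from the corresponding spheres. The second algebra has no non zero boundaries in degrees below $p-2$, and $b-1<p-2$. Therefore $\hat f(x)$ and $\hat f(y)$ are determined by their homology classes:
$$\hat f(x)=h_*x,\qquad\hat f(y)=y.$$
The linear part of $\hat f(v)$ generates $s^{-1}H_p(K_1)$, so a further change of generators lets us take $u=\hat f(v)$. By (\ref{product}),
$$
du=\pm[h_*x,y]\equiv\pm[z,y]\pmod{F^{n+1}},
$$
and $[z,y]\neq0$ since $z$ does not involve $y$. This structure has $\De_m=0$ for $m<n$ and $\De_nu\ne0$. By Lemma \ref{basic}(iii), so does every structure on $K_1$.
\end{proof}

\begin{remark}
The spaces $K_0\vee K_1$ and $K_0\vee W\vee\bs^b\vee\bs^p$ have isomorphic cohomology algebras with a non trivial product, so they fall outside the setting of \cite{BS}. The canonical barcodes distinguish them, since $P_n(-)_p$ has dimension $0$ for the first and $1$ for the second.
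\end{remark}

Call a {\em rule} a choice of one structure on each finite CW-complex. For $n,p\ge1$, a rule is {\em $(n,p)$-functorial} if all continuous maps preserve $\ker\De_n\cap H_p$. It is {\em $(n,p)$-stable} if $\varepsilon$-interleaved finite sequences always have $\De_n$-barcodes in degree $p$ at distance at most $\varepsilon$.

\begin{proposition}\label{equivalent}
A rule is $(n,p)$-stable if and only if it is $(n,p)$-functorial.
\end{proposition}

\begin{proof}
Functoriality implies stability as in Corollary \ref{stability}. Conversely, let $f\colon X\to Y$ be a map and put $Z=Y/Y^{(p-1)}$. Then $H_p(Y)\to H_p(Z)$ is injective, and $\De_n$ vanishes on $H_p(Z)$ for degree reasons. The sequence $X\to Z$ at times $0,1$ is $\varepsilon$-interleaved with $X\to Y\to Z$ at times $0,1,1+\varepsilon$. Put $E=f_*(\ker\De_n\cap H_p(X))$. The bar $[0,\infty)$ occurs $\dim E$ times in the first barcode and $\dim(E\cap\ker\De_n)$ times in the second. All other infinite bars start at time $1$ or later. So if $E\not\subset\ker\De_n$, the distance is at least $1$ for every $\varepsilon>0$.
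\end{proof}

\begin{corollary}
For $n,p\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] $n\le2$ or $p\le3$.
\item[(b)] There is an $(n,p)$-functorial rule.
\item[(c)] There is an $(n,p)$-stable rule.
\item[(d)] Every finite sequence of finite complexes admits structures for which its maps preserve $\ker\De_n\cap H_p$.
\end{itemize}
The rule given by Theorem \ref{normal} works for all the pairs in (a) at once.
\end{corollary}

\begin{proof}
By Theorem \ref{normal} and Lemma \ref{basic}, (a) implies (b), with the stated rule. Proposition \ref{equivalent} shows that (b) and (c) are equivalent, and (b) clearly implies (d). By Theorem \ref{asleep}, (d) implies (a).
\end{proof}

\section{Uniqueness of the $\De_n$-barcodes in degree two}

\begin{theorem}\label{unique}
Let $n\ge2$. For every $(n,2)$-stable rule and every finite complex $X$,
$$\ker\De_n\cap H_2(X)=P_n(X)_2.$$
\end{theorem}

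The proof occupies this section. It starts from Dwyer's idea of detecting Massey products by unipotent representations \cite{Dw}. A {\em datum} $(A,Z,\psi)$ on a connected complex $X$ consists of an associative algebra $A$ without unit such that $A^{n+1}=0$, a subspace $Z\subset A$ with $AZ=ZA=0$, and a homomorphism $\psi\colon\pi_1(X)\to1+A/Z$. Pulling back the central extension $1+Z\to1+A\to1+A/Z$ gives a class in $H^2(X;Z)$, and hence a natural linear map
$$o\colon H_2(X)\longrightarrow Z.$$

We need two formulas for $o$. First, suppose that $X$ has one $0$-cell, and $2$-cells $e_j$ attached along words $r_j$ in the free group $\Phi=\pi_1(X^{(1)})$. If $\tilde\psi\colon\Phi\to1+A$ lifts $\psi$, the cellular cocycle of the extension gives
\begin{equation}\label{cellular}
o\Bigl(\sum c_je_j\Bigr)=\pm\sum c_j\bigl(\tilde\psi(r_j)-1\bigr).
\end{equation}

Second, for each non constant loop $\gamma$, choose a lift $1+\rho(s^{-1}\gamma)\in 1+A$ of $\psi[\gamma]$. This defines an algebra morphism $\rho\colon(\hO X)_0\to A$ vanishing on $F^{n+1}$. For a singular $2$-simplex $\omega$,
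\begin{equation}\label{triangle}
ds^{-1}\omega=(1+s^{-1}\omega_{02})-(1+s^{-1}\omega_{01})(1+s^{-1}\omega_{12}).
\end{equation}
So $\omega\mapsto\rho(ds^{-1}\omega)\in Z$ is, up to sign, the singular cocycle of the extension. As $AZ=ZA=0$, the map $\rho d$ vanishes on the degree one part of $F^2$. Therefore, for any structure $(d,I)$,
\begin{equation}\label{cobar}
o(v)=\pm\rho(dIv)=\pm\sum_{m=2}^n\rho I(d_mv),\qquad v\in V_1.
\end{equation}

\begin{lemma}\label{detect}
For every datum, $P_n(X)_2\subset\ker o$. Equality holds for some datum in which $A=\bigoplus_{0\le i<j\le n}A_{ij}$ is an algebra of all strictly upper triangular block matrices, with $n+1$ diagonal blocks of finite positive size, and $Z=A_{0n}$.
\end{lemma}

\begin{proof}
The inclusion follows from (\ref{cobar}) and Lemma \ref{basic}(i). Fix a structure. Let $A'$ be the degree zero part of $\hT(V)/(F^{n+1}+dF^2)$, a finite dimensional algebra, and let $Z'$ be the image of $dV_1$. Then $A'Z'=Z'A'=0$. The map $\rho\colon(\hO X)_0\to A'$ induced by $Q$ sends boundaries into $Z'$, so by (\ref{triangle}) it defines a datum. By (\ref{cobar}), $\pm o(v)$ is the class of $dv$. Hence $\ker o=P_n(X)_2$.

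Now $A'$ acts faithfully by right multiplication on $M_0=\bk\oplus A'$. Put $M_j=(A')^j+Z'$ for $1\le j\le n$, and $M_{n+1}=0$. Then $M_jA'\subset M_{j+1}$, $M_0Z'\subset M_n$ and $M_1Z'=0$. Split this filtration, and add to each summand a line on which $A'$ acts by zero. This embeds $A'$ in a block algebra $A$ as required, with $Z'\subset A_{0n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The rule is $(n,2)$-functorial by Proposition \ref{equivalent}. We may therefore assume that $X$ is connected and has one $0$-cell.

\smallskip
{\em The kernel is contained in $P_n(X)_2$.} Suppose that $\De_n\al=0$ and $\al\notin P_n(X)_2$. Take the block datum of Lemma \ref{detect}, so that $o(\al)\neq0$. For an integer $\nu\ge1$, let
$$
A(\nu)=\bigoplus_{i<j}A(\nu)_{ij},\qquad A(\nu)_{ij}=A_{ij}\otimes(\bk^\nu)^{\otimes(j-i)},
$$
with the product given by matrix multiplication and concatenation. It has a basis of matrix units tensored with words in the standard basis $\epsilon_1,\dots,\epsilon_\nu$ of $\bk^\nu$. Each $w\in\{1,\dots,\nu\}^n$ defines an algebra morphism
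$$
\theta_w\colon A\to A(\nu),\qquad\theta_w(x)=x\otimes\epsilon_{w_{i+1}}\cdots\epsilon_{w_j}\quad\text{for }x\in A_{ij}.
$$

Choose finitely many generators $\gamma_l$ of $\pi_1(X)$ and lifts $1+x_l\in1+A$ of $\psi(\gamma_l)$. Let $S\subset\bk$ be the finite set formed by $1$ and the entries of the $x_l$. Let $\Gamma\subset1+A(\nu)$ be the group generated by the elements $1+se$, where $s\in S$ and $e$ is a basis element of some $A(\nu)_{i,i+1}$. There are at most $c\nu$ such generators, with $c$ independent of $\nu$.

For $e\in A(\nu)_{i,i+1}$ and $e'\in A(\nu)_{i+1,j}$, the commutator of $1+se$ and $1+e'$ is $1+see'$. By induction on $j-i$, the group $\Gamma$ contains $1+se$ for every $s\in S$ and every basis element $e$. An element $1+\sum s_ee$ is the product of the $1+s_ee$, taken in decreasing order of the block row $i$. Hence $1+\theta_w(x_l)\in\Gamma$ for all $w$ and $l$.

Form the wedge of one circle for each generator of $\Gamma$ and one copy $X_w$ of $X$ for each $w$. For all $w$ and $l$, attach a $2$-cell which identifies the loop $\gamma_l$ of $X_w$ with a word in the circles representing $1+\theta_w(x_l)$. The resulting finite complex $Y$ has $\dim H_1(Y)\le c\nu$. It carries a datum, with algebra $A(\nu)$ and subspace $A(\nu)_{0n}$, whose homomorphism restricts to $\theta_w\psi$ on $X_w$. The copies $\al_w\in H_2(Y)$ of $\al$ then have $\nu^n$ linearly independent images
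$$o(\al_w)=o(\al)\otimes\epsilon_{w_1}\cdots\epsilon_{w_n}.$$
On the other hand, $\De_n\al_w=0$ by functoriality. By (\ref{cobar}) applied to $Y$, all the $o(\al_w)$ lie in $\sum_{m<n}\rho I(V_0^{\otimes m})$, where $V_0=s^{-1}H_1(Y)$. This space has dimension at most $\sum_{m<n}(c\nu)^m$, a contradiction for large $\nu$.

\smallskip
{\em The kernel contains $P_n(X)_2$.} The argument is an analogue over a field of the description of Dwyer's filtration by gropes \cite{FT}. By (\ref{image}), $P_n(X)_2$ is defined over the prime field. So it suffices to treat a class $\al\in P_n(X)_2$ represented by $\sum c_je_j$ with integers $c_j$. Let $\ell$ be the characteristic of $\bk$, and let $R\subset\Phi$ be the normal closure of the $r_j$. Put
$$
r=\prod r_j^{c_j},\qquad R'=[\Phi,R]R^\ell,\qquad E=\Phi/R',\qquad N=R/R',
$$
where $R^0=1$. The subgroup $N$ is central in $E$. Let $J$ be the augmentation ideal of $\bk E$. The algebra $A=J/(J^{n+1}+J(N-1))$, the span $Z$ of $N-1$, and the obvious map from $\pi_1(X)=E/N$ form a datum. By Lemma \ref{detect} and (\ref{cellular}), $r-1$ vanishes in $A$. By Lemma \ref{central} of the Appendix, the image of $r$ lies in the dimension subgroup $D_{n+1}(E)$. By fact (a) there, we find $r'\in D_{n+1}(\Phi)\cap r^kR'$ for some integer $k$ invertible in $\bk$.

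Let $X'=X^{(1)}\cup_{r'}e^2$. Since $r'\in D_2(\Phi)$, the $2$-cell is a cycle, and its class $\al'$ spans $H_2(X')$. The word $r'$ is a product of conjugates of the $r_j^{\pm1}$ in which the exponent sum of $r_j$ equals $kc_j$ in $\bk$. This gives a map $X'\to X$ sending $\al'$ to $k\al$. For any datum on $X'$, the lift $\tilde\psi$ kills $D_{n+1}(\Phi)$, because $A^{n+1}=0$. Hence $o(\al')=0$ by (\ref{cellular}). By Lemma \ref{detect}, $P_n(X')=H_{>0}(X')$, and so $\De_n\al'=0$ by Lemma \ref{basic}(iii). Functoriality now gives $\De_n\al=0$.
\end{proof}

\section{Appendix: basics of dimension subgroups}

Let $E$ be a finitely generated group with lower central series $\gamma_m(E)$. Let $J$ be the augmentation ideal of $\bk E$, and $\ell$ the characteristic of $\bk$. The {\em dimension subgroups} are $D_m=D_m(E)=E\cap(1+J^m)$. We use the following results of Jennings, Lazard and Quillen, see \cite{Pa,Qu}.

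\begin{itemize}
\item[(a)] If $\ell>0$, then $D_m=\prod_{i\ell^j\ge m}\gamma_i(E)^{\ell^j}$. If $\ell=0$, then $D_m$ consists of the elements having a positive power in $\gamma_m(E)$. In particular, given an epimorphism $\Phi\to E$, each element of $D_m(E)$ has a power, with exponent invertible in $\bk$, which lifts to $D_m(\Phi)$.

\item[(b)] $D_m/D_{m+1}$ is a finitely generated abelian group, of exponent dividing $\ell$ if $\ell>0$ and torsion free if $\ell=0$. For each $m\le n$, choose elements of $D_m$, said to have weight $m$, which give a basis of $(D_m/D_{m+1})\otimes\bk$. List them all as $g_1,\dots,g_s$. The monomials $(g_1-1)^{a_1}\cdots(g_s-1)^{a_s}$ of total weight $m\le n$, with all $a_i<\ell$ if $\ell>0$, give a basis of $J^m/J^{m+1}$.
\end{itemize}

The consequence needed in Section 4 is the following.

\begin{lemma}\label{central}
Let $N$ be a central subgroup of $E$, with $N^\ell=1$ if $\ell>0$. If $z\in N$ and $z-1\in J(N-1)+J^{n+1}$, then $z\in D_{n+1}$.
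\end{lemma}

\begin{proof}
Choose the $g_i$ so that, for each $m\le n$, those of weight $m$ lying in $N$ span the image of $N\cap D_m$ in $(D_m/D_{m+1})\otimes\bk$. Denote the $g_i$ lying in $N$ by $z_1,\dots,z_h$. By induction on the weight, each $y\in N$ has a power $y^k\in\langle z_1,\dots,z_h\rangle D_{n+1}$ with $k$ invertible in $\bk$. As $1+y+\dots+y^{k-1}$ is a unit modulo $J^{n+1}$, we get $y-1\in\sum_i\bk E\,(z_i-1)+J^{n+1}$. Hence
$$J(N-1)\subset\sum_iJ(z_i-1)+J^{n+1}.$$
Each $z_i-1$ is central, and $(z_i-1)^\ell=0$ if $\ell>0$. So, modulo $J^{n+1}$, the right hand side is spanned by basis monomials with at least two factors. But if $z\in D_m\setminus D_{m+1}$ with $m\le n$, then $z-1$ is congruent modulo $J^{m+1}$ to a non zero combination of the $g_i-1$ of weight $m$. This contradicts (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} U. Bauer and M. Lesnick, {\em Induced matchings and the algebraic stability of persistence barcodes}, J. Comput. Geom. 6 (2015).

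\bibitem{Be} F. Belch\'{\i}, {\em Optimising the topological information of the $A_\infty$-persistence groups}, arXiv:1706.06019.

\bibitem{BM} F. Belch\'{\i} and A. Murillo, {\em $A_\infty$-persistence}, arXiv:1403.2395.

\bibitem{BS} F. Belch\'{\i} and A. Stefanou, {\em $A_\infty$ persistent homology estimates the topology from pointcloud datasets}, arXiv:1902.09138.

\bibitem{BMM} U. Buijs, J. M. Moreno-Fern\'andez and A. Murillo, {\em $A_\infty$ structures and Massey products}, arXiv:1801.03408.

\bibitem{CCGGO} F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas and S. Oudot, {\em Proximity of persistence modules and their diagrams}, Proc. 25th Symposium on Computational Geometry, 2009.

\bibitem{CdSO} F. Chazal, V. de Silva and S. Oudot, {\em Persistence stability for geometric complexes}, Geom. Dedicata 173 (2014).

\bibitem{CB} W. Crawley-Boevey, {\em Decomposition of pointwise finite-dimensional persistence modules}, J. Algebra Appl. 14 (2015).

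\bibitem{Dw} W. G. Dwyer, {\em Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975).

\bibitem{FT} M. Freedman and P. Teichner, {\em 4-manifold topology II: Dwyer's filtration and surgery kernels}, Invent. Math. 122 (1995).

\bibitem{GL} G. Ginot and J. Leray, {\em Multiplicative persistent distances}, arXiv:1905.12307.

\bibitem{GLS} V. K. A. M. Gugenheim, L. Lambe and J. Stasheff, {\em Perturbation theory in differential homological algebra II}, Illinois J. Math. 35 (1991).

\bibitem{GM} V. K. A. M. Gugenheim and J. P. May, {\em On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. 142 (1974).

\bibitem{He} E. Herscovich, {\em A higher homotopic extension of persistent (co)homology}, arXiv:1412.1871.

\bibitem{Ka} T. Kadeishvili, {\em On the homology theory of fibre spaces}, Russian Math. Surveys 35 (1980).

\bibitem{Pa} I. B. S. Passi, {\em Group Rings and Their Augmentation Ideals}, Lecture Notes in Math. 715, Springer, 1979.

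\bibitem{Qu} D. Quillen, {\em On the associated graded ring of a group ring}, J. Algebra 10 (1968).

\end{thebibliography}

\end{document}
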